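\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\te}{\otimes}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
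\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sHom}{\mathcal{H}\mathit{om}}

\begin{document}

\title[Effective divisors in $K$-negative directions]{The effective cone of the moduli space of sheaves on a rational surface in $K$-negative directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a rational surface with a nodal anticanonical divisor, for instance a toric surface, or let $X$ be the blowup of $\PP^2$ at any number of very general points. We study moduli spaces of sheaves on $X$ of any positive rank and large discriminant. Over every compact set of ample directions $H$ with $K_X\cdot H<0$, we prove that the cone of effective determinant line bundles is rational polyhedral, and that every rational ray in its interior is spanned by a Brill--Noether divisor. Thus higher rank interpolation computes the effective cone, as Coskun, Huizenga and Woolf showed for the plane. The proof uses neither exceptional collections nor a ruling.
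\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we show that Brill--Noether divisors compute the effective cone of moduli spaces of sheaves of large discriminant in all $K$-negative ample directions, on a class of rational surfaces of unbounded Picard rank.

For $\PP^2$, the effective cone was determined by Coskun, Huizenga and Woolf \cite{CHW}, following the cases of rank one \cite{Hu} and rank zero \cite{Wo}. Its primary edge is spanned by a Brill--Noether divisor, and the slope of that edge solves an interpolation problem for the general sheaf. Li and Zhao \cite{LZ} recovered the cone by wall-crossing in the spirit of \cite{ABCH}, and Coskun, Huizenga and Kopper \cite{CHK} constructed Brill--Noether divisors in its interior. Bertram and Coskun \cite{BC} treated some Hilbert schemes of Hirzebruch and del Pezzo surfaces, and Ryan \cite{Ry} adapted the method of \cite{CHW} to the quadric. That method rests on the classification of exceptional bundles, which is not available on most rational surfaces.

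We now describe our results. Let $X$ be a smooth complex projective rational surface with canonical class $K$, and let $H_0$ be a polarization with $K\cdot H_0<0$. Let $M(\xi)$ be the moduli space of $H_0$-semistable sheaves of Chern character $\xi$ and rank $r>0$. A class $\zeta$ with $\chi(\xi\te\zeta)=0$ defines a determinant line bundle $\lambda(\zeta)$. We write $\Eff(\xi)\subset\xi^\perp$ for the closed cone generated by the classes $\zeta$ such that $\lambda(\zeta)$ has a nonzero section. (For the relation between $\xi^\perp$ and $\Pic M(\xi)$, see \cite[\S2]{CHW} and \cite{Yo}.)

Put $\nu=c_1/r$. For every $\omega\in\NS(X)_\R$ there is a unique class $\zeta_\omega\in\xi^\perp$ of rank one with
$$\nu(\xi)+\nu(\zeta_\omega)-K/2=\omega .$$
These classes parameterize the rays of the primary half of $\xi^\perp$, in the terminology of \cite{CHW}. We think of the ray through $\omega$ as the direction of $\zeta_\omega$.

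\begin{definition}
Let $\omega$ be ample, and let $V$ be a vector bundle whose Chern character is a multiple of $\zeta_\omega$. We say $V$ \emph{has interpolation for} $U\in M(\xi)$ if $U\te V$ has no cohomology and every Harder--Narasimhan slope of $V$ with respect to $\omega$ exceeds $(K-\nu(\xi))\cdot\omega$.
\end{definition}

The slope condition makes $H^2(U\te V)$ vanish for every $\omega$-semistable $U$. If $V$ has interpolation for the general sheaf, the locus $D_V$ where $H^0(U\te V)\ne0$ is therefore a \emph{Brill--Noether divisor} of class $\lambda(\ch V)$. The interpolation problem of \cite{CHW} takes the following form on $X$.

\begin{problem}\label{prob}
Given an ample divisor $H$, find the infimum of the numbers $N$ such that some bundle with $\omega=NH$ has interpolation for the general $U\in M(\xi)$.
\end{problem}

Our main theorem is the following. A nodal curve is allowed to be smooth or reducible.

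\begin{theorem}\label{main}
Let $X$ be a rational surface with a nodal anticanonical divisor, or the blowup of $\PP^2$ at any number of very general points. Fix $r\geq1$ and a compact set $\Sigma$ of real ample classes $H$ with $K\cdot H<0$. If $\xi$ has rank $r$ and sufficiently large discriminant, then there are finitely many sheaves $A_i$ such that the following hold for all $\omega\in\R_{>0}\Sigma$.
\begin{enumerate}
\item The class $\zeta_\omega$ lies in $\Eff(\xi)$ if and only if $\chi(A_i\te\zeta_\omega)\le0$ for all $i$.
\item If $\omega$ is rational and these inequalities are strict, then a bundle $V$ whose character is a multiple of $\zeta_\omega$ has interpolation for the general $U\in M(\xi)$. In particular, the ray of $\zeta_\omega$ is spanned by $D_V$.
\item The same holds for a rational class $\zeta_\omega$ on the boundary of $\Eff(\xi)$, provided some multiple of $\zeta_\omega$ is the character of a bundle whose $\omega$-slopes all differ from $\nu(\zeta_\omega)\cdot\omega$ by less than $-K\cdot\omega/2$.
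\end{enumerate}
\end{theorem}

\begin{corollary}
Let $H\in\R_{>0}\Sigma$ be an ample divisor, and let $N^+$ be the solution to Problem \ref{prob}. Then $N^+$ is rational, and $\zeta_{N^+H}$ lies on the boundary of $\Eff(\xi)$.
\end{corollary}

Nodal anticanonical divisors exist on $\PP^2$, on all del Pezzo and toric surfaces, and on the blowup of $\PP^2$ at any number of points of a smooth cubic. On these surfaces $\Sigma$ is an arbitrary compact subset of the ample cone. On a very general blowup at ten or more points, the theorem covers the whole $K$-negative part of the ample cone.

We note what is not proved. Unlike \cite{CHW}, we need the discriminant to be large, and we have no closed formula for the $A_i$. The hypothesis in (3) holds on $\PP^2$ (Example \ref{ex}), but we do not know whether it always holds, so in general we do not show that the infimum $N^+$ is attained. We say nothing about directions with $K\cdot H\ge0$.

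The proof follows the general sheaf $U$ along a ray $\omega=NH$ as $N$ decreases. Since $K\cdot H<0$, a bundle $V$ whose slopes are close together yields a strong Bogomolov inequality, and hence a Bridgeland stability condition with real part $-\chi(-\te V)$. As long as $U$ is stable, it is orthogonal to such a bundle. The dimension count which shows this goes back to Faltings \cite{Fa} for curves, and to Schofield \cite{Sc} and Crawley-Boevey \cite{CB} for quivers.

Three difficulties remain. First, we do not know which characters are stable on $X$, so the supply of bundles $V$ might run out before $U$ is destabilized. We rule this out by using $U$ itself to build new bundles from old ones. Second, the Bridgeland moduli spaces need not be smooth, and might contain divisors which do not appear on $M(\xi)$. We exclude such divisors by restricting complexes to the anticanonical curve, a technique familiar from the Poisson geometry of moduli spaces \cite{Bo,Ra}. Third, we must show that the last wall contracts a curve through $U$. For this we count the moduli of the small and large Jordan--H\"older factors of $U$ separately.

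\subsection*{Organization of the paper}
In \S\ref{s-prelim} we fix notation and recall standard facts. In \S\ref{s-stab} we attach stability conditions to an orthogonal class. In \S\ref{s-orth} we construct orthogonal bundles and show that the general sheaf is eventually destabilized. In \S\ref{s-boundary} we show that the Bridgeland moduli stacks have no new divisors, and in \S\ref{s-curves} we construct the dual moving curves. We prove Theorem \ref{main} in \S\ref{s-eff}.

\section{Preliminaries}\label{s-prelim}

In this section we gather the facts about sheaves that we will use. Our general reference is \cite{HL}. We write $D$ for the class $-K$. Only \S\ref{s-boundary} and its application in \S\ref{ss-nodal} require this class to be effective.

\subsection{Slope and discriminant}
For a class of positive rank, put $\Delta=\nu^2/2-\ch_2/r$. Riemann--Roch reads
$$\chi(G,G')=r(G)r(G')\big(P(\nu(G')-\nu(G))-\Delta(G)-\Delta(G')\big),\qquad P(u)=1+\tfrac12u\cdot(u+D).$$
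We write $\Delta=\Delta(\xi)$, and $\pt$ for the class of a point.

We normalize ample classes by $H^2=1$ and put $d=D\cdot H>0$. For $z\in H^\perp$ we put $|z|^2=-z^2$. We enlarge $\Sigma$ so that it spans a convex cone which contains $H_0$ and the original set in its interior. The letter $C$ denotes a positive constant depending only on $X$, $\Sigma$ and $r$, which may change from line to line. We always assume that $\Delta$ is large compared with these constants. Note that $d\ge1/C$, and that every curve has degree at least $1/C$.

Stability of a torsion-free sheaf means slope stability, and its \emph{slopes} are those of its Harder--Narasimhan factors. If the slopes of $G$ lie in an interval of length $l$, the Bogomolov inequality and the Hodge index theorem give $\Delta(G)\ge-l^2/8$. If $l<d$, then $\Ext^2(G,G)=\Ext^2(G^{**},G^{**})=0$. In that case $G$ is unobstructed, and if $r(G)\ge2$ its general deformation is locally free. The Le Potier--Simpson estimate bounds $\hom(G,G')$ in terms of the ranks and slopes of $G$ and $G'$.

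\subsection{Filtered objects}
Dimensions of families are dimensions of stacks. Consider sheaves of class $\xi$ having a filtration with factors $G_1,\dots,G_n$ of given classes, where $G_1$ is the subsheaf. Their dimension is at most $\sum_{i\le j}(\ext^1-\hom)(G_j,G_i)$. If $\Ext^2(G_j,G_i)=0$ for $i\le j$, this bound equals
\begin{equation}\label{e-delta}
-\chi(\xi,\xi)-\delta,\qquad\text{where}\quad\delta=-\sum_{i<j}\chi(G_i,G_j),
\end{equation}
as in \cite{DLP}.

\begin{lemma}\label{l-pol}
Let $H_1,H_2\in\Sigma$. The sheaves of class $\xi$ which are $H_1$-semistable but not $H_2$-stable have dimension at most $-\chi(\xi,\xi)-2$.
\end{lemma}
\begin{proof}
Such a sheaf is strictly semistable for some $H$ between $H_1$ and $H_2$. Its Jordan--H\"older factors satisfy $\nu_i-\nu_j\in H^\perp$, so $-P(\nu_j-\nu_i)\ge|\nu_i-\nu_j|^2/4-C$. Since $r\Delta=\sum r_i\Delta_i+\frac1{2r}\sum_{i<j}r_ir_j|\nu_i-\nu_j|^2$, we get $\delta\ge\Delta/C-C$.
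\end{proof}

The space $M(\xi)$ is nonempty, normal and irreducible \cite[Chapters 5 and 9]{HL}. By the lemma, we may compute sections of $\lambda(\zeta)$ on the smooth stack of $H$-stable sheaves, for any $H\in\Sigma$.

\subsection{Determinant line bundles}
For a family $\cU$ of complexes, $\lambda_{\cU}(\zeta)$ is the inverse of the determinant of cohomology of $\cU\te\zeta$. Suppose the base is a smooth projective curve $\Gamma$, and let $\Phi$ be the derived pushforward from $X\times\Gamma$ to $X$. If the fibers are numerically orthogonal to $\zeta$, then for every line bundle $L$ on $\Gamma$
\begin{equation}\label{e-deg}
\deg\lambda_\cU(\zeta)=-\chi(\Phi(\cU\te L)\te\zeta).
\end{equation}
Let $h\in\xi^\perp$ be the class of rank zero with $c_1=H$. Then $\lambda(h)$ is big, since it defines the birational morphism to the Donaldson--Uhlenbeck space \cite[\S8.2]{HL}.

\subsection{Generic sheaves}\label{ss-generic}
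Fix a countable algebraically closed field over which $X$ and all previously chosen objects are defined. An unobstructed sheaf $E$ is \emph{generic} if it lies over the generic point of a versal family defined over this field. Any finite diagram of complexes containing $E$ spreads out over a smooth variety $B$, as the fiber at a generic point $b$. By generic smoothness, $T_bB\to\Ext^1(E,E)$ is onto. Thus every first order deformation of $E$ extends to the diagram, with the previously chosen objects held constant.

For the rest of the paper, $U$ is a generic sheaf of class $\xi$.

\section{The corresponding stability conditions}\label{s-stab}

Fix $H\in\Sigma$ on a rational ray. In this section we attach stability conditions to the class $\zeta=\zeta_N:=\zeta_{NH}$. We call $N$ \emph{rational} if $\zeta_N$ is a rational class.

\subsection{Coordinates}
For a class $x$, put
$$c(x)=c_1(x)+r(x)(\nu(\zeta)+D/2)=m(x)H+z(x),\qquad y(x)=\chi(x\te\zeta),$$
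where $z(x)\in H^\perp$. From now on, \emph{slope} means $t=m/r$. Thus $U$ has slope $N$ and $z(U)=y(U)=0$, while $\zeta^*$ has slope $d/2$. Put
$$\kappa=2\Delta-N^2=2-K^2/4-2\Delta(\zeta).$$
With $w=c/r$, Riemann--Roch gives
\begin{gather}
y(G)=r(G)\big(\tfrac12w(G)^2+\tfrac12\kappa-\Delta(G)\big),\label{e-y}\\
\chi(x_1,x_2)=-c(x_1)\cdot c(x_2)+(1-\kappa)r_1r_2+r_1y_2+r_2y_1+\tfrac12D\cdot\big(r_1c(x_2)-r_2c(x_1)\big),\label{e-chi}\\
\frac{\chi(G,U)}{r\,r(G)}=N\Big(\frac d2-t(G)\Big)-\frac\kappa2+P(-w(G))-\Delta(G).\label{e-GU}
\end{gather}
If $0<t\le N$ and $t^2+\kappa\ge0$, then $Nt+\kappa\ge\max\{0,\Delta-(N-t)^2/2\}$. Hence in this case
\begin{equation}\label{e-root}
Nt+\kappa\ge0\qquad\text{and}\qquad Nt+\kappa+\tfrac d2(N-t)\ge\sqrt\Delta/C.
\end{equation}

Let $\cA_\beta$ be the tilted heart consisting of the two-term complexes $W$ such that $\cH^{-1}(W)$ is torsion-free with slopes at most $\beta$, and the torsion-free part of $\cH^0(W)$ has slopes greater than $\beta$. The function $m_\beta(W)=m(W)-\beta r(W)$ is nonnegative on $\cA_\beta$. We call $\beta$ \emph{rational} if $m_\beta$ has discrete image; then $\cA_\beta$ is noetherian. If a torsion-free sheaf $E$ has slopes in $(\beta,\beta+d]$, then $E$ and $E(K)[1]$ lie in $\cA_\beta$. By Serre duality,
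\begin{equation}\label{e-pd}
\Ext^i(E,W)=0\qquad\text{for } W\in\cA_\beta\text{ and } i\ne0,1.
\end{equation}

Let $\cW_\beta\subset\cA_\beta$ be the abelian subcategory of objects with $y=0$ all of whose subobjects have $y\le0$. An object $W$ is \emph{$\gamma$-separated} if the slopes of $\cH^{-1}(W)$ are less than $-\gamma$ and those of the torsion-free part of $\cH^0(W)$ are greater than $\gamma$.

\subsection{Admissible classes}
Let $\cP$ be the convex cone generated by the torsion-free sheaves with slopes in $(d/4,3d/4)$. Stable sheaves with $\Delta\le C$ exist for every $\nu$ in a fixed fine lattice, and elementary modifications raise the discriminant. Hence a class of positive rank, with slope in $[3d/8,5d/8]$ and discriminant at least $C$, is interior to $\cP$.

\begin{definition}
The number $N$ is \emph{admissible} if $\zeta_N^*$ lies in the interior of $\cP$.
\end{definition}

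This is an open condition. It holds for $N\gg0$, and it implies $\Delta(\zeta)\ge-d^2/32$, so that $\kappa\le C$.

We use the following theorem of Dell \cite[Theorem 5.10]{De}, which extends \cite{FLZ}. If $y(F)/r(F)$ is bounded above by a negative number on semistable sheaves $F$ of slope near $\beta$, then $(-y+im_\beta,\cA_\beta)$ is a Bridgeland stability condition with the support property. These stability conditions vary continuously and form a connected set.

\begin{lemma}\label{l-stab}
Let $N$ be admissible and $|\beta|<d/4$. Then $(-y+im_\beta,\cA_\beta)$ is a stability condition. Its category $\cW_\beta$ of semistable objects of phase $1/2$ consists of $d/4$-separated objects and does not depend on $\beta$.
\end{lemma}
\begin{proof}
Let $F$ be semistable with $|t(F)|\le d/4$. Then $\Hom(E,F)=\Ext^2(E,F)=0$ for every generator $E$ of $\cP$. Since $\zeta^*+\epsilon\,\pt\in\cP$ for some $\epsilon>0$, we get $y(F)\le-\epsilon r(F)$. So Dell's theorem applies. An object $W$ of $\cW_\beta$ has no such quotient $F$ and no such subobject $F[1]$, so it is $d/4$-separated.

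Let $0\to W_1\to W\to W_2\to0$ be exact in $\cA_{\beta'}$. If $\beta'>\beta$, enlarge $W_1$ by the shift of the part of $\cH^{-1}(W_2)$ of slope greater than $\beta$. If $\beta'<\beta$, remove from $W_1$ the quotient of $\cH^0(W_1)$ of slope at most $\beta$. This does not decrease $y(W_1)$, and it makes the sequence exact in $\cA_\beta$. Hence $y(W_1)\le0$.
\end{proof}

We write $\sigma_N$ for the stability condition with $\beta=0$. For $N\gg0$ it is the top point of a large semicircular wall in the usual half-plane, so $U$ is $\sigma_N$-stable \cite{Br,Ma}.

\begin{definition}
The \emph{critical value} $N_0=N_0(H)$ is the smallest number such that every $N>N_0$ is admissible and $U$ is $\sigma_N$-stable for every $N>N_0$.
\end{definition}

For $N\ge N_0$ we have $\kappa\le C$, and so $N\ge\sqrt{2\Delta-C}$ is large.

\subsection{Families}\label{ss-families}
For rational admissible $N$, the $\sigma_N$-semistable objects of a given class form an open substack of finite type in the stack of complexes \cite[Theorem 3.20]{To}, \cite[\S4]{PT}. We also need the following results of Abramovich and Polishchuk \cite[\S\S2--4]{AP}; see also \cite[\S3]{BM}. Let $\Gamma$ be a smooth projective curve, and let $\beta$ be rational.
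\begin{enumerate}
\item[(AP1)] There is a noetherian heart in $D^b(X\times\Gamma)$, local over $\Gamma$. The families with all fibers in $\cA_\beta$ are the objects of this heart with no nonzero subobject supported over a point.
\item[(AP2)] For such a family $\cU$, we have $\Phi(\cU\te L)\in\cA_\beta$ when $\deg L\gg0$.
\item[(AP3)] For rational admissible $N$, a family of $\sigma_N$-semistable objects over an open subset of $\Gamma$ extends to such a family over $\Gamma$.
\end{enumerate}

\subsection{A numerical lemma}
The \emph{standard filtration} of $W\in\cW_\beta$ has the following factors, in order: the shifted stable factors of $\cH^{-1}(W)$; the zero-dimensional torsion of $\cH^0(W)$; its one-dimensional stable factors; and its torsion-free stable factors. Within each group the slopes do not increase. If $W$ is $\gamma$-separated for some $\gamma>0$, the next lemma applies to the last group, and to the sheaves of the first group taken in reverse order.

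\begin{lemma}\label{l-num}
Assume $\kappa\le C$. Let $G_1,\dots,G_n$ be semistable torsion-free sheaves with $|t_1|\ge\dots\ge|t_n|$ and $y_j+\dots+y_n\ge0$ for all $j$. Then $t_j^2+\kappa\ge0$ for all $j$, and
$$\sum|z_j|\le\sum r_j(|t_j|+C),\qquad-\sum r_jy_j\le\frac12\sum_{i<j}r_ir_j(|t_it_j|+\kappa).$$
\end{lemma}
\begin{proof}
The Bogomolov inequality and \eqref{e-y} give $2y_j\le r_j(t_j^2+\kappa)-|z_j|^2/r_j$. The first claim follows from $y_n\ge0$. By summation by parts, $\sum b_jy_j\ge0$ for every nonnegative nondecreasing sequence $b_j$.

Take $b_j=1/a_j$, where $a_j=|t_j|+C$ satisfies $a_j^2\ge t_j^2+\kappa$. This gives $\sum|z_j|^2/(r_ja_j)\le\sum r_ja_j$, and the second claim follows by Cauchy--Schwarz. Now take $b_j=\max_{i\le j}r_i$. Then $-\sum r_jy_j\le\sum(b_j-r_j)y_j$ and $0\le b_j-r_j\le\sum_{i<j}r_i$, which gives the third claim.
\end{proof}

In particular, if $W\in\cW_\beta$ is $d/8$-separated, then the factors of its standard filtration satisfy
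\begin{equation}\label{e-size}
\sum\big(|r_i|+m_i+|z_i|\big)\le C\,m(W).
\end{equation}

\section{Orthogonal bundles}\label{s-orth}

In this section we construct orthogonal bundles for $N>N_0$, and we show that $U$ has a destabilizing subobject at $N_0$. We work with the duals $E=V^*$.

\subsection{Two consequences of genericity}

\begin{lemma}\label{l-HN}
Let $E$ be a generic sheaf with slopes in $(0,d)$ which is not semistable. Then its Harder--Narasimhan factors $E_i$ have $\Delta(E_i)$ and $\nu(E_i)-\nu(E)$ bounded by $C$. In particular $|\Delta(E)|\le C$.
\end{lemma}
\begin{proof}
All the groups $\Ext^2(E_i,E_j)$ vanish, and $\chi(E_i,E_j)\le0$ for $i<j$. For a step $E'$ of the filtration, the map $\Ext^1(E,E)\to\Ext^1(E',E/E')$ is therefore onto. It is zero by \S\ref{ss-generic}. Hence $\chi(E_i,E_j)=0$ for all $i<j$, that is, $P(\nu_j-\nu_i)=\Delta_i+\Delta_j$. Both discriminants are nonnegative and $|H\cdot(\nu_j-\nu_i)|<d$, so the Hodge index theorem bounds all the terms.
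\end{proof}

Suppose $U\in\cW_\beta$, and fix a number $R$. A subobject $A\subset U$ in $\cA_\beta$ is a torsion-free sheaf with slopes in $(\beta,N]$. If $r(A)\le R$, then \eqref{e-y} bounds $|z(A)|^2$ and $|\Delta(A)|$ linearly in $|y(A)|$. The Le Potier--Simpson estimate bounds $\hom(A,A)$, $\ext^2(A,A)$ and $\hom(A,U)$. Hence
\begin{equation}\label{e-linear}
|z(A)|^2+|\Delta(A)|+\ext^1(A,A)+\hom(A,U)\le C'(1+|y(A)|),
\end{equation}
where $C'$ may depend on $\xi$, $N$ and $R$. In particular, only finitely many classes of such $A$ have $y(A)\ge-1$.

\begin{lemma}\label{l-maps}
Let $E$ be generic with slopes in $(\beta,\beta+d]$. Let $0\to A\to U\to Q\to0$ be exact in $\cA_\beta$, with $r(A)\le R$.
\begin{enumerate}
\item If $A$ is the image of a map $E\to U$, then $-\chi(E,A)\le C'(1+|y(A)|)$.
\item If $A$ is the kernel of a map $U\to E(K)[1]$, then $\chi(E,Q)\le C'(1+|y(A)|)$.
\end{enumerate}
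\end{lemma}
\begin{proof}
(1) The map $\Ext^1(E,E)\to\Ext^1(E,A)$ is onto by \eqref{e-pd}. Every deformation of $E$ extends to $E\to A$, so its image lies in the image of $\Ext^1(A,A)$. Now use \eqref{e-linear}.

(2) Dually, $\Ext^1(E,E)\to\Ext^1(Q,E(K)[1])=\Hom(E,Q)^*$ is onto. Every deformation of $E$ extends to $A\to U\to Q\to E(K)[1]$ with $U$ constant. So the image of this map is accounted for by deformations of the map $A\to U$, which form a space of dimension at most $\ext^1(A,A)+\hom(A,U)$.
\end{proof}

\subsection{Semistability implies interpolation}

\begin{proposition}\label{p-king}
Let $N>0$ be rational with $\kappa\le C$, and suppose $U\in\cW_0$. Suppose some torsion-free sheaf with slopes in $(0,d)$ has class a multiple of $\zeta^*$. Then there is a vector bundle $E$ whose class is a multiple of $\zeta^*$, whose slopes are within $C/N$ of $d/2$, and such that $E^*$ has interpolation for $U$.
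\end{proposition}
\begin{proof}
Choose a maximal chain $0=U_0\subset\dots\subset U_n=U$ in $\cW_0$ along which $m$ strictly increases, and put $S_j=U_j/U_{j-1}$. Let $E$ be a generic deformation of a large direct sum of copies of the given sheaf. It is a vector bundle of class $k\zeta^*$.

Suppose there is a nonzero map $E\to U$, with image $A$ in $\cA_0$. Then $A$ is a quotient sheaf of $E$ with $m(A)\le m(U)$, so its rank is bounded independently of $k$. Lemma \ref{l-maps} gives $k|y(A)|\le C'(1+|y(A)|)$. Since $y$ has discrete image and $k$ is large, $y(A)=0$.

Let $j$ be minimal with $A\subset U_j$, and let $I\in\cW_0$ be the image of $A$ in $S_j$. A semistable sheaf $F$ of slope $0$ has $ky(F)=\chi(E,F)\le0$. Hence an object of $\cW_0$ with $m=0$ has the form $F[1]$. For such an object $\Ext^1(E,F[1])=0$ by Serre duality, and then $\Hom(E,F[1])=0$ because $y=0$. It follows that $m(I)>0$. By maximality of the chain, $m(S_j/I)=0$, and so $\Ext^1(E,S_j/I)=0$.

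The composition $\Ext^1(E,E)\to\Ext^1(E,I)\to\Ext^1(E,S_j)$ is thus onto. It is also zero, since $E$ is generic and $S_j$ was chosen first. Hence $\hom(E,S_j)=\chi(E,S_j)=0$, a contradiction. So $\Hom(E,U)=0$, and all $\Ext^i(E,U)$ vanish by \eqref{e-pd}.

If $E$ is not semistable, its first and last Harder--Narasimhan factors therefore satisfy $\chi(E_{\rm first},U)\ge0\ge\chi(E_{\rm last},U)$. Lemma \ref{l-HN} and \eqref{e-GU} now bound the slopes.
\end{proof}

The proposition applies to every rational $N>N_0$. The resulting bundles satisfy $\chi(E,F)\le0$ for semistable $F$ with $|t(F)|\le2d/5$. They also satisfy $\chi(E,A)\le0$ for subobjects $A\subset U$ in $\cA_\beta$ when $|\beta|\le 2d/5$. Letting $N$ decrease to $N_0$, we obtain the following.

\begin{corollary}\label{c-limit}
At $N=N_0$, every semistable sheaf $F$ with $|t(F)|\le d/3$ has $y(F)\le0$, and $U\in\cW_\beta$ for $|\beta|<d/4$.
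\end{corollary}

\subsection{The destabilizing subobject}
The number $N_0$ need not be admissible. The next result shows that $U$ is nevertheless strictly semistable there.

\begin{theorem}\label{t-tight}
At $N=N_0$, for some $\beta=\pm d/16$, there is a subobject $0\ne A\subsetneq U$ in $\cA_\beta$ with $y(A)=0$ and $r(A)\le20rN_0/d$. Moreover $\chi(A\te\zeta_N)<0$ for $N>N_0$, and $N_0$ is rational.
\end{theorem}
\begin{proof}
Suppose there is no such $A$, and put $R=20rN/d$. Then there is an $\epsilon>0$ such that all proper nonzero subobjects of rank at most $R$, in either heart, have $y\le-\epsilon$. We will show that $N_0$ is admissible.

Call $E$ \emph{close} if its class is $k(\zeta^*+x)$ with $k$ sufficiently large and $x$ a sufficiently small class of rank zero. The number $\chi(x,A)$ depends only on $r(A)$ and $c_1(A)$. So by \eqref{e-linear}, if $E$ is close, then every such subobject $A$ satisfies
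$$-\chi(E,A)\ge k|y(A)|/2\qquad\text{and}\qquad\chi(E,U/A)\ge k|y(A)|/2.$$
Hence, for $E$ close and generic, no proper nonzero subobject of rank at most $R$ arises in either of the ways described in Lemma \ref{l-maps}.

Fix a stable bundle $G$ of slope in $(d/4,d/3)$, with $r(G)$, $w(G)$ and $\Delta(G)$ bounded by $C$. By \eqref{e-GU} we have $\chi(G,U)>0$, so there is a nonzero map $G\to U$.

\emph{Step 1: subtracting $U$.} Put $\beta=d/16$. Let $E$ be close and generic, with slopes in $(d/4,3d/4)$ and $\chi(E,U)>0$. The image of a nonzero map $E\to U$ has rank at most $R$, so the map is onto in $\cA_\beta$. Let $E'$ be a generic deformation of its kernel. Then $E'$ has slopes in $(\beta,3d/4)$, and $\chi(E',U)=\chi(E,U)-\chi(\xi,\xi)>0$. We claim that if $E'$ is close, then its slopes again lie in $(d/4,3d/4)$.

Every quotient sheaf $A$ of the kernel, and hence of $E'$, satisfies $m(A)\ge r(A)d/4-rN$. So the image of any map $E'\to U$ has rank at most $R$, and every nonzero such map is onto. If $E'$ is semistable, the claim is clear. Otherwise let $J$ be its last Harder--Narasimhan factor. Every nonzero map $J\to U$ is onto, so its composition with a fixed map $U\to\OO_p$ at a general point is nonzero. Hence $\chi(J,U)\le\hom(J,U)\le r(J)$. By Lemma \ref{l-HN} and \eqref{e-GU}, $t(J)\ge d/2-C/N$, which proves the claim.

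\emph{Step 2: adding $U(D)$.} Put $\beta=-d/16$. Let $E$ be close and generic, with slopes in $(d/4,3d/4)$ and $\chi(E,U)<0$. There is a nonzero map $U\to E(K)[1]$. If $A$ is its kernel, then $\cH^{-1}(U/A)\subset E(K)$, and $m_\beta(U/A)\le m_\beta(U)$ gives $r(A)\le R$. So the map is injective in $\cA_\beta$. This means that the corresponding extension of $U(D)$ by $E$ has slopes at most $15d/16$. Let $E'$ be a generic deformation of this extension. Its slopes exceed $d/4$, and $\chi(E',U)=\chi(E,U)+\chi(\xi,\xi)<0$. We claim again that if $E'$ is close, then its slopes lie in $(d/4,3d/4)$.

Every subsheaf $T\subset E'(K)$ satisfies $m(T)\le-(r(T)-r)d/4+rN$. So the same rank bound shows that every nonzero map $U\to E'(K)[1]$ is injective. Suppose the first Harder--Narasimhan factor $J$ of $E'$ has slope at least $3d/4$. Composition with $G\to U$ embeds $\Ext^1(U,J(K))$ in $\Ext^1(G,J(K))$. Since $\Hom(J,G)=\Ext^2(J,G)=0$, Lemma \ref{l-HN} gives
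$$-\chi(J,U)\le-\chi(J,G)\le C\,r(J).$$
This contradicts \eqref{e-GU}.

\emph{Step 3: conclusion.} Let $E_0$ be a large direct sum of copies of an orthogonal bundle from Proposition \ref{p-king}, for a value of $N$ slightly above $N_0$. We may start Step 1 from a generic deformation of $E_0\oplus G$, and Step 2 from a generic deformation of $\ker(E_0\to\OO_p)$. Each step can be repeated $\lfloor\theta\,r(E_0)\rfloor$ times without losing closeness, where $\theta>0$ does not depend on $E_0$. In the limit, we find that $\zeta^*-\theta\xi$ and $\zeta^*+\theta\,\xi(D)$ lie in the closure of $\cP$. So does their average $\zeta^*+\frac\theta2g$, where $g=\xi(D)-\xi$.

Twist by a line bundle so that $\nu(\zeta)$ is bounded by $C$. Then $g-rdN\,\pt$ is a class of rank zero bounded by $C$. For a suitable constant $C_1$, the class $\zeta^*-(C_1/N)g$ therefore has large discriminant and slope near $d/2$, so it is interior to $\cP$. By convexity $\zeta^*$ is interior to $\cP$, and $N_0$ is admissible.

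Admissibility and stability are open conditions, so $U$ is strictly $\sigma_{N_0}$-semistable. By Lemma \ref{l-stab}, it has a proper nonzero subobject in $\cW_\beta$ of rank at most $4rN/d$. This is a contradiction, so $A$ exists.

For $N$ slightly above $N_0$, the stability of $U$ and Lemma \ref{l-stab} give $\chi(A\te\zeta_N)<0$. This function is affine linear in $N$ and vanishes at $N_0$, which proves the last two assertions.
\end{proof}

\section{The boundary of the Bridgeland moduli stack}\label{s-boundary}

In this section $D$ is a nodal anticanonical divisor. It is either a smooth curve of genus one or a cycle of rational curves, possibly of length one.

\begin{theorem}\label{t-boundary}
Let $N>N_0$ be rational. The $\sigma_N$-semistable objects $W$ of class $\xi$ with $\hom(W,W)\le r^2$ which are not $H$-stable sheaves have dimension at most $-\chi(\xi,\xi)-2$.
\end{theorem}

Since $\Hom(\OO_p,W)=0$ for all $p$, such a $W$ is locally a two-term complex of vector bundles. All restrictions below are derived. Let $f_i:D_i\to X$ be the normalizations of the components of $D$, and put
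$$T_i=\cH^{-1}(f_i^*W),\qquad B_i=\cH^0(f_i^*W).$$
Then $T_i$ is a vector bundle, whose rank we denote by $\tau_i$.

\begin{lemma}\label{l-neg}
We have $\chi(T_i,B_i)\ge\tau_iN/C+\tau_i^2(1-g(D_i))$.
\end{lemma}
\begin{proof}
Let $L$ be a line bundle on $D_i$, and let $A$ be a proper subobject of $f_{i*}L$ in $\cA_0$. If $A$ has torsion, then the quotient has $m=0$ and hence $y>0$. Suppose $A$ is torsion-free. Its factors of slope at most $d/4$ have $y\le0$. The others have bounded total rank and bounded slope, since $m(A)\le H\cdot D_i$. So $y(A)\le C$ by \eqref{e-y}.

Thus if $y(f_{i*}L)>C$, every nonzero quotient of $f_{i*}L$ has $y>0$. Then
$$0=\Hom(f_{i*}L,W)=\Hom(L,T_i\te K_{D_i}\te f_i^*\OO(D)).$$
By Riemann--Roch, $\deg T_i\le\tau_i(C-\nu(\zeta)\cdot D_i)$. The lemma follows, because $[B_i]=f_i^*\xi+[T_i]$ and $\nu(\xi)+\nu(\zeta)=NH-D/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-boundary}]
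Let $W$ be a general point of an irreducible substack $Z$ of the locus in question.

\emph{Case 1: some $\tau_i$ is positive.} Put $\cE=\cH^1R\sHom_D(W|_D,W|_D)$. This is the top cohomology sheaf of a locally three-term complex, so its formation commutes with pullback. Since $D$ is a curve, $\Ext^1_D(W|_D,W|_D)$ surjects onto $H^0(\cE)$, and $\Ext^2_D(W|_D,W|_D)=H^1(\cE)$.

For a node $p$ of $D$, let $\rho_p=\dim H^{-1}(W|_p)$. Then $\cE|_p=\Hom(H^{-1}(W|_p),H^0(W|_p))$ has dimension $\rho_p(r+\rho_p)$. Let $\cQ$ be the image of
$$\cE\to\bigoplus_if_{i*}\sHom(T_i,B_i)\oplus\bigoplus_p\cE|_p .$$
The kernel of $\cE\to\cQ$ has finite length. Hence $H^0(\cE)\to H^0(\cQ)$ is onto, and $H^1(\cE)=H^1(\cQ)$. Near the general point of $Z$, the cohomology sheaves of the restrictions to the $D_i$ and to the nodes are flat over $Z$. So tangent vectors to $Z$ map to zero in $H^0(\cQ)$.

Consider the exact sequence
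\begin{multline*}
\Ext^1(W,W)\to\Ext^1_D(W|_D,W|_D)\to\Hom(W,W)^*\\ \to\Ext^2(W,W)\to H^1(\cQ),
\end{multline*}
and let $q$ be the dimension of the cokernel of the first map. Then $\Ext^1(W,W)\to H^0(\cQ)$ has rank at least $h^0(\cQ)-q$, while $\ext^2(W,W)\le r^2-q+h^1(\cQ)$. Also $\Ext^3(W,W)^*=\Hom(\cH^0(W),\cH^{-1}(W)(K))=0$. Therefore
$$\dim Z\le-\chi(\xi,\xi)+r^2-\chi(\cQ).$$

Let $\mathfrak m$ be the ideal of the nodes. It is the conductor of $D$, so $\mathfrak m\cQ=\bigoplus\mathfrak m\cdot f_{i*}\sHom(T_i,B_i)$, while $\cQ/\mathfrak m\cQ=\bigoplus\cE|_p$. If $\tau_p',\tau_p''\le\rho_p$ are the values of $\tau$ on the two branches at $p$, we obtain
$$\chi(\cQ)=\sum_i\chi(T_i,B_i)+\sum_p(\rho_p-\tau_p'-\tau_p'')(r+\rho_p).$$
The term at $p$ is at least $-\tau_p'\tau_p''-r\min(\tau_p',\tau_p'')$. If $D$ has nodes, then each $D_i$ is rational and carries two branches, so $\sum_p\tau_p'\tau_p''\le\sum_i\tau_i^2$. Lemma \ref{l-neg} gives $\chi(\cQ)\ge N/C-C$, which suffices.

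\emph{Case 2: all $\tau_i$ vanish.} Then $W$ is a sheaf. Its torsion is pure, and no component of its support lies in $D$. We modify the standard filtration by first listing the stable factors $G_1,\dots,G_a$ of the largest subsheaf $T$ supported on curves disjoint from $D$. These are followed by the standard factors $G_{a+1},\dots,G_n$ of $W/T$.

We have $\Ext^2(G_j,G_i)^*=\Hom(G_i,G_j(-D))=0$ whenever $i\le j$ and $j>a$. Indeed, if $G_j$ is torsion, then $G_j(-D)$ is a proper subsheaf of $G_j$, and the remaining cases follow from slopes or supports.

To bound the moduli of $T$ we use an isotropy argument, as in \cite{Lau}. The surface $X\setminus D$ is symplectic, so $\Ext^1(T,T)$ has dimension $c(T)^2+2\hom(T,T)$ and carries a nondegenerate pairing. At a general point of a family, the tangent space $\mathbb T$ consists of classes which preserve the filtration. On such classes, the pairing is the sum of the pairings on the factors. So $\mathbb T$ is orthogonal to a subspace of $\mathbb T$ of codimension at most $\sum_{i\le a}(c(G_i)^2+2)$. Hence
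$$\dim\mathbb T-\hom(T,T)\le\sum_{i\le j\le a}c(G_i)\cdot c(G_j)+a.$$
In the notation of \eqref{e-delta}, we conclude that $\dim Z\le-\chi(\xi,\xi)-\delta+a$.

Since $\sum z_i=0$ and $\sum y_i=0$, formula \eqref{e-chi} gives
\begin{multline*}
\delta=\sum_{i<j}\big(m_im_j+(\kappa-1)r_ir_j\big)+\frac12\sum|z_i|^2+\sum r_iy_i\\+\frac12\sum_{i<j}D\cdot\big(r_jc(G_i)-r_ic(G_j)\big).
\end{multline*}
The torsion factors enter the last sum only through their total class. So the part of that sum involving the $z_i$ is a bounded linear function of the $z_i$ of the torsion-free factors, and is absorbed by $\frac12\sum|z_i|^2+C$. Also $a\le\sum_{i<j\le a}m_im_j+C$. Let $s\le rN$ be the degree of the torsion of $W$. Lemma \ref{l-num} now gives
$$\delta-a\ge s\Big(rN-s+\frac{dr}2\Big)+\frac12\sum r_ir_j\big(t_it_j+\kappa+d(t_i-t_j)\big)-C.$$
Here the sum runs over pairs $i<j$ of torsion-free factors, and its terms are nonnegative. If $s>0$, the first term is at least $N/C$. If $s=0$, then $n\ge2$ and $t_1\ge N\ge t_n$, so the term of the pair $(1,n)$ is at least $\sqrt\Delta/C$ by \eqref{e-root}.
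\end{proof}

\begin{corollary}\label{c-degree}
Let $\cU$ be a family over a smooth projective curve $\Gamma$ which has $U$ as a fiber, or more generally whose general members sweep out a curve through $U$ in the moduli space of $H$-stable sheaves. Let $N>N_0$ be rational and outside a certain locally finite subset of $(N_0,\infty)$. Suppose all fibers of $\cU$ lie in $\cA_\beta$ for some rational $\beta$ with $|\beta|<d/4$. If $b+1$ sections of $\lambda(k\zeta_N)$ on $M(\xi)$ are linearly independent along $\Gamma$, then $k\deg\lambda_\cU(\zeta_N)\ge b$.
\end{corollary}
\begin{proof}
Walls are locally finite. Off the walls, a Jordan--H\"older factor $S$ of a semistable object of class $\xi$ has $y(S)=0$ identically in $N$. Differentiating gives $m(S)=Nr(S)$, so $r(S)>0$. There are thus at most $r$ factors, and Theorem \ref{t-boundary} applies to all $\sigma_N$-semistable objects of class $\xi$.

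Let $\mathcal Y$ be the closure of the locus of $H$-stable sheaves in the stack of these objects. By Theorem \ref{t-boundary} and Hartogs' theorem, the given sections extend to the normalization of $\mathcal Y$. The general fiber of $\cU$ is $\sigma_N$-stable, so by (AP3) there is a semistable family $\cU'$ which agrees with $\cU$ off a finite set $Z\subset\Gamma$. The resulting map $\Gamma\to\mathcal Y$ lifts to the normalization. Hence $k\deg\lambda_{\cU'}(\zeta)\ge b$.

For $n'\gg n\gg0$, the identification of the two families extends to maps $\cU'(-n'Z)\to\cU(-nZ)\to\cU'$ whose composition is the natural one. Twist by a line bundle of large degree and apply $\Phi$. By (AP1) and (AP2) we get injections in $\cA_\beta$. The cokernel of their composition is an extension of fibers of $\cU'$, so it lies in $\cW_\beta$. The cokernel of the second map is a quotient of it, and so has $y\ge0$. By \eqref{e-deg}, $\deg\lambda_\cU(\zeta)\ge\deg\lambda_{\cU'}(\zeta)$.
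\end{proof}

\section{The dual moving curves}\label{s-curves}

Throughout this section $N=N_0$. The following theorem takes the place of the Kronecker fibration of \cite{CHW}.

\begin{theorem}\label{t-curve}
For some rational $\beta$ with $|\beta|<d/4$, there is a family $\cU$ of objects of $\cA_\beta$ over a smooth projective curve such that $\deg\lambda_\cU(\zeta)\le0$, and such that its general members sweep out a curve through $U$ in the moduli space of $H$-stable sheaves.
\end{theorem}

\subsection{Choosing the heart}
We distinguish two cases.
\begin{enumerate}
\item[(I)] Some semistable sheaf $F$ has $|t(F)|\le d/8$ and $y(F)=0$. Put $\gamma=d/4$. Choose a rational $\beta\in(-d/5,-d/7)$ which is not the slope of any sheaf of rank at most $N^2$.
\item[(II)] There is no such sheaf. Put $\gamma=d/8$ and $\beta=0$.
\end{enumerate}
Write $\cW=\cW_\beta$. Let $F$ be a torsion-free sheaf with slopes in $[-d/3,d/3]$ and $y(F)=0$. If $F$ or $F[1]$ lies in $\cA_\beta$, then it lies in $\cW$. This follows from Corollary \ref{c-limit}, since subobjects of $F$ and quotients of $F[1]$ have slopes in the same range.

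We call such an object \emph{central} if $F$ is semistable and $|t(F)|\le\gamma$. We call a nonzero object $S\in\cW$ \emph{basic} if it is $\gamma$-separated and all its nonzero subobjects in $\cW$ have the same $m_\beta$. Nonzero endomorphisms of a basic object are injective, so $\Hom(S,S)=\C$. On $\gamma$-separated objects, $m$ and $m_\beta$ agree up to a factor of $5$.

Every $W\in\cW$ has a filtration with central and basic factors. Indeed, by Corollary \ref{c-limit}, the Harder--Narasimhan factors of $\cH^{-1}(W)$ and $\cH^0(W)$ with $|t|\le\gamma$ are central. Removing them leaves a $\gamma$-separated object, and we induct on $m_\beta$. In case (II) there are no central objects, $\cW$ has finite length, and the basic objects are its simple objects.

\begin{lemma}\label{l-moduli}
If a basic object $S$ is the generic member of a family, then the Kodaira--Spencer map of the family at $S$ has rank at most $C\,m_\beta(S)^2$.
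\end{lemma}
\begin{proof}
Since $S$ has only scalar automorphisms, it suffices to bound the dimension of the objects whose standard filtration has the same numerical type. Put $m=m(S)$.

The zero-dimensional factor has length at most $y(\cH^0(S))=y(\cH^{-1}(S))$, which is at most $Cm^2$ by \eqref{e-y}. The stack of zero-dimensional sheaves has dimension equal to the length. Apart from this factor, $\Ext^2(G_j,G_i)$ with $i\le j$ can be nonzero only for one-dimensional factors. Fix a very ample class $Y$ such that $Y-K$ is also very ample. Stability gives $\Hom(G_i,G_j(K-Y))=0$, and restricting to a general member of $|Y|$ gives $\hom(G_i,G_j(K))\le Cm_im_j$.

It remains to bound $-\sum_{i\le j}\chi(G_j,G_i)$, which we expand by \eqref{e-chi}. The terms involving $y$ add up to $-\sum r_iy_i$, which is at most $Cm^2$ by Lemma \ref{l-num}. The coefficient $\sum_{i\le j}r_ir_j$ of $\kappa$ is nonnegative, and $\kappa\le C$. So all remaining terms contribute at most $Cm^2$ by \eqref{e-size}.
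\end{proof}

Central objects may have many moduli, but they do not contribute to the degree.

\begin{lemma}\label{l-central}
Consider a family of central objects over an open subset of a smooth projective curve $\Gamma$, together with a family of quotients of them in $\cW$. The latter extends to a family $\mathcal I$ of objects of $\cA_\beta$ over $\Gamma$ with $\deg\lambda_{\mathcal I}(\zeta)\le0$.
\end{lemma}
\begin{proof}
By Langton's theorem \cite{La}, the underlying sheaves extend to a family $\cF$ of semistable sheaves over $\Gamma$. They are locally free, since a larger double dual would have $y>0$.

Let $\deg L\gg0$. The sheaf $\Phi(\cF\te L)$ embeds in a direct sum of fibers of $\cF$, which bounds its slopes from above by the slope of the fibers. Applying (AP2) to a heart slightly below that slope bounds them from below. So all slopes of $\Phi(\cF\te L)$ lie in $[-d/3,d/3]$, and $\deg\lambda_\cF(\zeta)\ge0$ by Corollary \ref{c-limit} and \eqref{e-deg}. The same argument for $\cF^*$, together with Serre duality on $\Gamma$, shows that the sheaf $\Phi(\cF\te L^{-1})[1]$ has slopes in $[-d/3,d/3]$. This gives the opposite inequality.

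Hence $\Phi(\cF\te L)$, or its shift, lies in $\cW$. By (AP1), saturating the kernel extends the given quotients to a quotient $\mathcal I$ of $\cF$ or $\cF[1]$ with fibers in $\cA_\beta$. For $\deg L\gg0$, the object $\Phi(\mathcal I\te L)$ is then a quotient of an object of $\cW$. So it has $y\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{t-curve}}
It suffices to find a curve through $U$ along which the sheaves are iterated extensions of constant objects of $\cW$ and of quotients of central objects. Indeed, after passing to a finite cover, each factor extends over the complete curve with degree at most $0$, by Lemma \ref{l-central}. The extension classes extend after twisting the factors by line bundles on the curve, and by \eqref{e-deg} this does not change the degree.

Fix a small constant $\epsilon>0$, and call an object of $\cW$ \emph{small} if $m_\beta\le\epsilon N$. Constants which depend on $\epsilon$ are written $C_\epsilon$.

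\emph{Step 1: small subobjects.} Build a chain $0\subset A_1\subset A_2\subset\cdots$ in $U$ by letting $A_{j+1}/A_j$ be the image of a nonzero map from a central or small object to $U/A_j$. The chain ends at some $A$, because $\cA_\beta$ is noetherian. Then $Q=U/A$ receives no nonzero map from a central or small object. In particular $\Hom(A,Q)=0$.

We claim that $\hom(U,Q)\le C_\epsilon$. Filter $U$ by central and basic factors. At most $C_\epsilon$ basic factors $S$ fail to be small, and it is enough to bound $\hom(S,Q)$ for these. Let $n\le C_\epsilon$ be maximal such that $S^n$ embeds in $Q$. Suppose some map $S\to Q$ does not factor through $S^n$. The induced map $S\to Q/S^n$ is not injective, so its image has $m_\beta=0$. The image is therefore $F[1]$ for a nonzero sheaf $F$ of slope $\beta$, and we are in case (I). Its preimage $S'\subset Q$ is a quotient of $S^{n+1}$ with no central subobject, so $S'$ is $\gamma$-separated. Thus $r(F)=r(S^n)-r(S')\le CN$. This contradicts the choice of $\beta$, so $\hom(S,Q)=n$ and the claim follows.

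Suppose that $A\neq0$. This always holds in case (I), since the sheaf $F$ given there has $\chi(F,U)>0$ by \eqref{e-y} and \eqref{e-chi}. Put $\rho=r(A)$. By \eqref{e-chi},
$$-\chi(U,A)=rN\big(m_\beta(A)+(\beta+\tfrac d2)\rho\big)+(\kappa-1)r\rho-\tfrac r2D\cdot c(A).$$
The last term is bounded by $C(m_\beta(A)+\rho)$, by Lemma \ref{l-num} applied to the central factors and to the separated part of $A$. In case (I) we have $-\kappa\le d^2$. In case (II), $A$ has a small subobject of positive rank, so Lemma \ref{l-num} gives $-\kappa\le\epsilon^2N^2$. It also gives $-\kappa\le t(A)^2$, and hence $-\kappa\rho\le\epsilon N\,m(A)$. For $\epsilon$ small we conclude in both cases that
$$\ext^1(U,A)\ge N(m_\beta(A)+\rho)/C.$$
The kernel of $\Ext^1(U,A)\to\Ext^1(U,U)$ has dimension at most $C_\epsilon$.

Refine the chain so that its factors are quotients of central objects or small basic objects $S_j$. Spread out this diagram over a variety $B$, as in \S\ref{ss-generic}. A tangent vector to $B$ whose class in $\Ext^1(U,U)$ comes from $\Ext^1(U,A)$ does not deform $Q$, because $\Ext^1(Q,Q)\to\Ext^1(U,Q)$ is injective. By Lemma \ref{l-moduli}, keeping all the $S_j$ constant imposes at most
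$$C\sum m_\beta(S_j)^2\le C\epsilon N\,m_\beta(A)$$
further conditions. If $\epsilon$ is small enough, some tangent vector therefore deforms $U$ but neither $Q$ nor any $S_j$. We are at a generic point of $B$ in characteristic zero, so this vector is tangent to the locus where $Q$ and the $S_j$ are constant. This locus contains the required curve.

\emph{Step 2: small quotients.} We may now assume that we are in case (II), and that $U$ has no nonzero small subobject. Let $Q$ be the largest quotient of $U$ all of whose simple factors are small, and let $A$ now denote the kernel. Then $A$ has no nonzero small quotient, so $\Hom(A,Q)=0$ and $\hom(A,U)\le C_\epsilon$.

Suppose $Q\ne0$. We have
$$-\chi(Q,U)=rN\big(m(Q)-\tfrac d2r(Q)\big)+(\kappa-1)r\,r(Q)+\tfrac r2D\cdot c(Q).$$
If $r(Q)\le0$, this is at least $N\,m(Q)/2$ by \eqref{e-size}. If $r(Q)>0$, then $m(Q)\ge Nr(Q)$ by the stability of $U$, and $-\kappa\le\epsilon^2N^2$ because some small factor has positive rank. So the same bound holds. Now argue as in Step 1, using the image of $\Ext^1(Q,U)\to\Ext^1(U,U)$ and keeping $A$ and the simple factors of $Q$ constant.

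\emph{Step 3: no small subobjects or quotients.} In case (II), the subobject of Theorem \ref{t-tight} and its quotient are $d/8$-separated, so $U$ is not simple in $\cW$. Let $S\subset U$ be a simple subobject, of rank $\rho$ and slope $t$, and put $Q=U/S$. We have $\rho t<rN$. We also have $t<N$, since $\chi(S\te\zeta_N)$ has derivative $\rho(t-N_0)$ and is negative for $N$ slightly above $N_0$.

As $U$ has no nonzero small subobjects or quotients, $\hom(U,Q)$ and $\hom(S,Q)$ are at most $C_\epsilon$. The kernel of $\Ext^1(Q,S)\to\Ext^1(U,U)$ has dimension at most $\hom(U,Q)$. So a line in $\Ext^1(Q,S)$ gives the required curve, provided we show that $-\chi(Q,S)$ tends to infinity with $\Delta$.

The slopes of $S$ are at most $N$, so $\Ext^2(S,Q)^*=\Hom(\cH^0(Q),S(K))=0$. By \eqref{e-chi} and Lemma \ref{l-num},
$$-\chi(Q,S)\ge\chi(S,Q)-\chi(Q,S)-C_\epsilon\ge\rho r\big(dN-C(t+1)\big)-C_\epsilon.$$
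Since $t<rN/\rho$, this suffices when $\rho$ exceeds some constant. When $\rho\le C$, we expand by \eqref{e-chi} and absorb the linear term in $z(S)$ into $|z(S)|^2$. This gives
$$-\chi(Q,S)\ge\rho t(rN-\rho t)+\kappa\rho(r-\rho)+\tfrac d2\rho r(N-t)-C.$$
If $\rho>r$, then $N-t\ge N/(r+1)$ and $\kappa\le C$, so the bound is at least $N/C-C$. If $\rho=r$, the bound is $r^2(N-t)(t+d/2)-C$, and $r(N-t)=m(Q)\ge1/C$, so the same conclusion holds. If $\rho<r$, the first two terms add up to at least $\rho(r-\rho)(Nt+\kappa)$, and \eqref{e-root} applies. \qed

\section{The effective cone of the moduli space}\label{s-eff}

In this section we prove Theorem \ref{main}.

\subsection{Surfaces with a nodal anticanonical divisor}\label{ss-nodal}

\begin{theorem}\label{t-ray}
Let $H\in\Sigma$ lie on a rational ray, and let $N_1$ be rational. If $N_1>N_0$, then a multiple of $\lambda(\zeta_{N_1})$ is represented by a Brill--Noether divisor. If $N_1<N_0$, then no positive multiple of $\lambda(\zeta_{N_1})$ has a nonzero section.
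\end{theorem}
\begin{proof}
The first claim is Proposition \ref{p-king}. Suppose $N_1<N_0$ and a multiple of $\lambda(\zeta_{N_1})$ has a nonzero section $s$. Since $U$ is generic, we may assume $s(U)\ne0$. Let $\cU$ be the family of Theorem \ref{t-curve}. As $\lambda(h)$ is big, some $\lambda(ah)$ has sections $s_1,s_2$ whose ratio is not constant along this family.

We have $\zeta_N=\zeta_{N_1}+(N-N_1)h$. Let $N>N_0$ be rational and let $k$ be sufficiently divisible. Multiply a power of $s$ by the monomials of degree $b=k(N-N_1)/a$ in $s_1$ and $s_2$. This gives $b+1$ sections of $\lambda(k\zeta_N)$ which are independent along the family. Corollary \ref{c-degree} yields
$$\deg\lambda_\cU(\zeta_N)\ge(N-N_1)/a$$
for a sequence of values of $N$ decreasing to $N_0$. This contradicts $\deg\lambda_\cU(\zeta_{N_0})\le0$.
\end{proof}

The set $\Omega=\{\omega:\zeta_\omega\in\Eff(\xi)\}$ is closed and convex. By Theorem \ref{t-ray}, its recession cone contains $\Sigma$. Let $H$ be interior to $\Sigma$. If $NH\in\Omega$, then all larger multiples of $H$ are interior to $\Omega$, and the rational ones are effective. Hence if $H$ lies on a rational ray, that ray meets $\Omega$ exactly in $\{N\ge N_0(H)\}$.

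The part of $\partial\Omega$ lying over a compact subset of the interior of $\Sigma$ is compact, and the points $N_0(H)H$ are dense in a neighborhood of it in $\partial\Omega$. By Theorem \ref{t-tight}, each of these points lies on a hyperplane $\chi(A\te\zeta_\omega)=0$, where $A$ is a sheaf of bounded rank and bounded slopes. By \eqref{e-y}, these sheaves have only finitely many classes. So over the original set $\Sigma$, the boundary of $\Omega$ lies in finitely many of these hyperplanes. Those which contain facets give the inequalities in part (1) of Theorem \ref{main}.

These inequalities are all strict exactly when $N>N_0$, so part (2) is Theorem \ref{t-ray}. Part (3) follows from Corollary \ref{c-limit} and Proposition \ref{p-king}.

\subsection{Very general blowups}
Let $X$ be the blowup of $\PP^2$ at $n$ very general points. Let $X_0$ be the blowup at $n$ very general points of a smooth cubic, with proper transform $D$.

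We first check that a class $H$ which is ample on $X$ and has $K\cdot H<0$ is ample on $X_0$. The map $\Pic X_0\to\Pic D$ is injective, so every curve other than $D$ meets $D$ positively. By adjunction, every other curve of negative self-intersection is a $(-1)$-curve. Such curves deform to $X$, so they have positive degree. The Nakai--Moishezon criterion now applies.

Up to an isomorphism of the base field, $X$ is the geometric generic fiber of a family over a discrete valuation ring with special fiber $X_0$. The relative stack of $H_0$-stable sheaves of class $\xi$ is smooth, with irreducible fibers. A nonzero section of $\lambda(\zeta)$ on the generic fiber can thus be rescaled so that it extends and is nonzero on the special fiber. Hence $\Eff_X(\xi)\subset\Eff_{X_0}(\xi)$.

Conversely, the orthogonal pairs $(U,V)$ which Proposition \ref{p-king} gives on $X_0$ are unobstructed, so they deform to orthogonal pairs on $X$. The two cones therefore agree over $\Sigma$. This proves (1) and (2) for $X$; the class of each $A_i$ is represented by a sheaf on $X$ after adding a large multiple of $\xi$, or is already so represented. The deformed bundles $V^*$ still have slopes within $C/N$ of $d/2$. So Corollary \ref{c-limit} holds on $X$ at boundary classes, and Proposition \ref{p-king} gives (3). \qed

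\medskip
We close with two examples.

\begin{example}\label{ex}
Suppose there is a divisor $L$ with $L^2>0$ and $2|L\cdot H|<-K\cdot H$ for all $H\in\Sigma$. Then the hypothesis of Theorem \ref{main}(3) is automatic. Indeed, let $E$ be an orthogonal bundle for $N$ slightly above $N_0$. The bundle $E(L)\oplus E(-L)$ has slopes in $(0,d)$, and its normalized class tends to $\zeta_{N_0}^*+\frac12L^2\,\pt$. The class $\zeta_{N_0}^*-C\,\pt$ is interior to the cone generated by sheaves with slopes in $(0,d)$, and so $\zeta^*_{N_0}$ is too.

On $\PP^2$ we may take $L$ to be a line. For large $\Delta$, we recover the result of \cite{CHW} that the primary edge of the effective cone is spanned by a Brill--Noether divisor whose slope solves the interpolation problem.
\end{example}

\begin{example}
Let $X$ be the blowup of $\PP^2$ at $n\ge10$ very general points, and let $H=aL-\sum E_i$. If $3a>n$, then $H$ is ample on $X_0$, being a positive combination of $L$ and $D$ with $H\cdot D>0$, and hence it is ample on $X$. So for every such $a$ and every rank, Problem \ref{prob} has a rational solution when $\Delta\gg0$, and this solution is the effective threshold in the direction $H$. The answer does not change when the points are specialized to very general points of a cubic.
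\end{example}

\end{document}
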